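# Injective norms of random tensor series beyond the volumetric barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aden-Ali bounded the expected $\ell_p$ injective norm of a subgaussian series of order-$r$ tensors in terms of variance parameters $\sigma_0,\dots,\sigma_r$. We prove a stronger bound in which the parameters $\sigma_\ell$ with $\ell>\lceil r/2\rceil$ enter only through a logarithm. It contains both Aden-Ali's inequality and the matrix Khintchine inequality, up to constants. It proves the type-2 conjecture for tensors for all $p\ge 2\lceil r/2\rceil$, where the previously known range was $p\ge 2r$. For $p=2$ and every $r$, we reduce the upper bound on the type-2 constant from $d^{1/2-1/(2r)}$ to $d^{1/2-1/r}\sqrt{\log d}$.

## 1. Introduction

Let $r\ge2$ and $2\le p\le\infty$. Consider
$$T=\sum_{k=1}^n\xi_kT_k,\qquad T_k\in\mathbb R^{d_1}\otimes\cdots\otimes\mathbb R^{d_r}.$$
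The $T_k$ are deterministic and not all zero. The $\xi_k$ are independent and satisfy $\mathbb Ee^{\lambda\xi_k}\le e^{\lambda^2/2}$ for all real $\lambda$. The $\ell_p$ injective norm is
$$\|T\|_p=\max_{x\in\mathcal X}T(x_1,\dots,x_r),\qquad \mathcal X=B_p^{d_1}\times\cdots\times B_p^{d_r}.$$

We write $|\cdot|$ for the Euclidean (Frobenius) norm of a vector or tensor. Constants in $\lesssim$ and $\asymp$ depend only on $r$. For $J\subseteq[r]$, let $\partial_JT_k(x)$ be the tensor obtained by leaving the slots in $J$ free and inserting $x_t$ in each other slot $t$. Define
$$\sigma_\ell^2=\max_{x\in\mathcal X}\sum_{|J|=\ell}\sum_k|\partial_JT_k(x)|^2,\qquad R^2=\sum_{t=1}^rd_t^{1-2/p},\qquad h=\lceil r/2\rceil,$$
and
$$s_\ell=\sigma_\ell^{1/\ell}\sigma_0^{1-1/\ell},\qquad U=\max_{1\le\ell\le r}s_\ell,\qquad L=\max_{1\le\ell\le h}s_\ell .$$

### Previous results

To my knowledge, the best general bound is that of Aden-Ali [1]. For every $\beta>0$,
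$$\mathbb E\|T\|_p\le R\Big(\sum_{\ell=0}^r\beta^{1-\ell}\sigma_\ell^2\Big)^{1/2}.\tag{1}$$
For the best $\beta$, the right side is $\asymp RU$. This sharpens results of Latała [2] for $p=2$, and of Bandeira, Gopi, Jiang, Lucca and Rothvoss [3].

The standard test of such bounds is the type-2 constant $C_{r,p}(d)$. It is the least $C$ such that
$$\Big(\mathbb E\Big\|\sum_kg_kT_k\Big\|_p^2\Big)^{1/2}\le C\Big(\sum_k\|T_k\|_p^2\Big)^{1/2}$$
for all finite families $T_k\in(\mathbb R^d)^{\otimes r}$, where the $g_k$ are independent standard Gaussians. The Rademacher version used in [3] is at most $\sqrt{\pi/2}\,C_{r,p}(d)$. By [3], with a logarithm removed using (1),
$$d^{\frac12-\frac1p}\lesssim C_{r,p}(d)\lesssim d^{\frac12-\frac1{\max(p,2r)}}.\tag{2}$$
For $r=2$, the matrix Khintchine inequality [4] also gives $C_{2,p}(d)\lesssim d^{1-2/p}\sqrt{\log d}$; see [3].

The authors of [3] propose $d^{1/2-1/p}$ and $d^{1/2-1/\max(p,r)}$ as candidates for the true polynomial order, and note that both upper bounds appear out of reach of their tools. The first, up to logarithms, is Conjecture 16 in [5]. That source describes the restriction $p\ge2r$ as a volumetric barrier.

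Sharper estimates are known for Gaussian tensors with independent entries and $p=2$ [6, 7]. They do not apply to general series.

### New results

For $0<\theta<1$ put
$$\kappa(\theta)=\frac{\log(1/\theta)}{1-\theta}\ge1 .$$

**Theorem 1.** *For every $\beta>0$ and $0<\theta<1$,*
$$\mathbb E\|T\|_p\le R\sqrt{\kappa(\theta)}\,\Big(2\beta\sigma_0^2+\sum_{\ell=1}^r\theta^{(\ell-h)_+}\beta^{1-\ell}\sigma_\ell^2\Big)^{1/2}.\tag{3}$$
*Consequently, with $d=\max_td_t$,*
$$\mathbb E\|T\|_p\lesssim RL\sqrt{1+\log(U/L)}\lesssim RL\sqrt{\log(2d)}.\tag{4}$$

Letting $\theta\to1$ in (3) recovers (1) within a factor $\sqrt2$. Compared with $RU=RL\cdot(U/L)$, the bound (4) replaces the factor $U/L$ by $\sqrt{1+\log(U/L)}$.

For matrices, (4) reads
$$\mathbb E\|T\|_p\lesssim d^{\frac12-\frac1p}\,\sigma_1\sqrt{\log\big(e+\sigma_0\sigma_2/\sigma_1^2\big)}.$$
This is an $\ell_p$ version of the matrix Khintchine inequality, and it is dimension-free at $p=2$.

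**Theorem 2.** *For $r\ge2$, $2\le p\le\infty$ and $d\ge2$,*
$$C_{r,p}(d)\lesssim d^{\frac12-\frac1{\max(p,\,2\lceil r/2\rceil)}}\sqrt{\log d}.$$

This matches the lower bound in (2), up to $\sqrt{\log d}$, whenever $p\ge2\lceil r/2\rceil$. It therefore proves Conjecture 16 of [5] in that range, which includes all $p\ge2$ for matrices. (The symmetric norm used in [5] is equivalent to ours by polarization.) For even $r$ it gives the upper bound $d^{1/2-1/\max(p,r)}$ proposed in [3], up to $\sqrt{\log d}$, for every $p$.

In the Euclidean case, a further argument removes the rounding for odd $r$.

**Theorem 3.** *For every $r\ge2$ and $d\ge2$,*
$$C_{r,2}(d)\lesssim d^{\frac12-\frac1r}\sqrt{\log d}.$$

The table lists exponents of $d$ in bounds on $C_{r,p}(d)$.

| Case | Previous upper bound | This paper | Lower bound |
|---|---|---|---|
| $r=2,\ p=3$ | $1/4$ | $1/6$ | $1/6$ |
| $r=3,\ p=4$ | $1/3$ | $1/4$ | $1/4$ |
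| $r=4,\ p=4$ | $3/8$ | $1/4$ | $1/4$ |
| $r=3,\ p=2$ | $1/3$ | $1/6$ | $0$ |
| $r\ge3,\ p=2$ | $\frac12-\frac1{2r}$ | $\frac12-\frac1r$ | $0$ |

We do not settle the conjecture for $p<2\lceil r/2\rceil$. For odd $r$ and $2<p<r+1$, our exponent is $\frac12-\frac1{r+1}$.

### Method and credit

The proof of (1) adds Gaussian noise to each vector $x_t$ and applies the PAC-Bayesian lemma. We use noncommuting noise, whose variance is $1$ in one order of multiplication and $\theta$ in the other. This asymmetry costs only a factor $\kappa(\theta)$ in relative entropy. We use the noise in half of the slots and its transpose in the other half. Every variance term involving both halves then carries a factor $\theta$.

The noise is a finite-dimensional approximation of the displaced thermal states of quantum optics. The matrix PAC-Bayesian step follows from Tropp's use of Lieb's theorem [8]. A matrix PAC-Bayesian proof of the matrix Khintchine inequality is announced in [1].

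Splitting the slots in half and lifting to a many-particle space is an idea from work on locally decodable codes and hypergraph polynomials [9, 10], and on tensor PCA [11, 12]. The plan for odd order, which is to regularize and then square, is inspired by [13, 14, 15]. Those three papers treat hypergraph matchings and regularize combinatorially. For arbitrary tensors we regularize by convex duality.

## 2. An inequality for multi-affine processes

Let $z=(z_1,\dots,z_\nu)$ be a tuple of finite-dimensional real vector variables. Let $P_1,\dots,P_n$ be real functions of $z$ that are affine in each $z_t$ separately.

Give each variable a *precision* $\beta_t>0$ and a *side*, left or right. Let $S\subseteq[\nu]$ index the left variables. For $J\subseteq[\nu]$, let $\partial_JP_k$ be the tensor of mixed derivatives, with one derivative in each $z_t$, $t\in J$. Put
$$D_J=\Big(\prod_{t\in J}\beta_t^{-1/2}\Big)\partial_J,\qquad c(z)=\sum_t\beta_t|z_t|^2 .$$
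Fix $0<\theta<1$, write $\kappa=\kappa(\theta)$, and define
$$V(z)=\sum_k\Big(P_k(z)^2+\frac14\sum_{J\ne\emptyset}\big(\theta^{|J\cap S|}+\theta^{|J\setminus S|}\big)|D_JP_k(z)|^2\Big).$$

**Proposition 4.** *For every $\lambda>0$,*
$$\mathbb E\exp\sup_z\Big\{\lambda\sum_k\xi_kP_k(z)-\frac{\lambda^2}2V(z)-\kappa\,c(z)\Big\}\le1.\tag{5}$$
*Hence, for every nonempty compact set $\mathcal Z$,*
$$\mathbb E\max_{z\in\mathcal Z}\sum_k\xi_kP_k(z)\le\Big(2\kappa\,\max_{\mathcal Z}c\,\max_{\mathcal Z}V\Big)^{1/2}.\tag{6}$$

*Proof.* Inequality (6) follows from (5) by Jensen's inequality and optimization in $\lambda$. To prove (5), rescale the variables and the $P_k$ so that all $\beta_t=1$ and $\lambda=1$.

**Step 1: a matrix inequality.** A *state* is a positive definite real symmetric matrix of trace one. For states $\rho,\pi$ write
$$\mathrm{KL}(\rho\|\pi)=\operatorname{tr}\rho(\log\rho-\log\pi).$$
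This quantity is additive under tensor products.

We use two standard facts about symmetric matrices.

- The Gibbs variational inequality: $\operatorname{tr}\rho A-\operatorname{tr}\rho\log\rho\le\log\operatorname{tr}e^A$ for every state $\rho$.
- A consequence of Lieb's theorem [8, Corollary 3.3]: $\mathbb E\operatorname{tr}e^{A+X}\le\operatorname{tr}e^{A+\log\mathbb Ee^X}$ for deterministic $A$ and random $X$.

For a deterministic symmetric matrix $H$, diagonalization gives $\log\mathbb Ee^{\xi_kH}\preceq H^2/2$. Apply the second fact successively to each $\xi_k$, and use monotonicity of the trace exponential. For symmetric $H_1,\dots,H_n$ and a state $\pi$, this gives
$$\mathbb E\operatorname{tr}\exp\Big(\log\pi+\sum_k\big(\xi_kH_k-\tfrac12H_k^2\big)\Big)\le1 .$$
By the first fact,
$$\mathbb E\exp\sup_\rho\Big\{\sum_k\xi_k\operatorname{tr}\rho H_k-\frac12\sum_k\operatorname{tr}\rho H_k^2-\mathrm{KL}(\rho\|\pi)\Big\}\le1.\tag{7}$$

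**Step 2: encoding one vector.** Let $u\in\mathbb R^N$. Regard $\mathbb R^N$ as the span of $e_1,\dots,e_N$ in a space with one further orthonormal basis vector $e_0$. Put $a=(1+N\theta)^{-1}$. For a large integer $M$, set
$$\pi_0=\operatorname{diag}(a,a\theta,\dots,a\theta),\qquad \rho_0=\pi_0+\sqrt{a/M}\,(e_0u^{\mathsf T}+ue_0^{\mathsf T}).$$
The eigenvalues of $\rho_0$ are $a+\delta$, $a\theta-\delta$, and $N-1$ copies of $a\theta$, where $\delta\ge0$ solves
$$\delta\big(a(1-\theta)+\delta\big)=a|u|^2/M .$$
Thus $M\delta\to|u|^2/(1-\theta)$, and $\rho_0$ is a state for large $M$.

The matrices $\rho_0$ and $\pi_0$ have the same diagonal, so
$$\mathrm{KL}(\rho_0\|\pi_0)=\operatorname{tr}\rho_0\log\rho_0-\operatorname{tr}\pi_0\log\pi_0=\delta\log(1/\theta)+O(\delta^2).$$
Therefore, as $M\to\infty$ with everything else fixed,
$$\mathrm{KL}(\rho_0^{\otimes M}\|\pi_0^{\otimes M})\to\kappa|u|^2.\tag{8}$$

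On $(\mathbb R^{N+1})^{\otimes M}$ define
$$b_i=\frac1{\sqrt{aM}}\sum_{s=1}^M(e_0e_i^{\mathsf T})^{(s)},\qquad 1\le i\le N,$$
where the superscript indicates the tensor factor on which the matrix acts. Write $\langle A\rangle=\operatorname{tr}\rho_0^{\otimes M}A$. Then $\langle b_i\rangle=\langle b_i^{\mathsf T}\rangle=u_i$. Separating equal and distinct tensor factors gives
$$\begin{aligned}
\langle b_ib_j\rangle=\langle b_i^{\mathsf T}b_j^{\mathsf T}\rangle&=(1-1/M)u_iu_j,\\
\langle b_ib_j^{\mathsf T}\rangle&=(1-1/M)u_iu_j+\mathbf 1_{i=j},\\
\langle b_i^{\mathsf T}b_j\rangle&=(1-1/M)u_iu_j+\theta\,\mathbf 1_{i=j}.
\end{aligned}$$
So the centered matrices $\tilde b_i=b_i-u_i\,\mathrm{Id}$ satisfy
$$\langle\tilde b_i\tilde b_j\rangle=\langle\tilde b_i^{\mathsf T}\tilde b_j^{\mathsf T}\rangle\to0,\qquad
\langle\tilde b_i\tilde b_j^{\mathsf T}\rangle\to\mathbf 1_{i=j},\qquad
\langle\tilde b_i^{\mathsf T}\tilde b_j\rangle\to\theta\,\mathbf 1_{i=j}.\tag{9}$$

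**Step 3: encoding the process.** Carry out Step 2 for each variable $z_t$, and take the tensor product over $t$. This gives a state $\rho_z$, a reference state $\pi$, and matrices $b_{t,i}$. Neither $\pi$ nor the $b_{t,i}$ depend on $z$.

Let $X_{t,i}=b_{t,i}$ for $t\in S$, and $X_{t,i}=b_{t,i}^{\mathsf T}$ for $t\notin S$. Matrices with different $t$ commute. Each monomial of $P_k$ contains at most one coordinate of each $z_t$. We may therefore define
$$A_k=P_k(X_1,\dots,X_\nu),\qquad H_k=\tfrac12(A_k+A_k^{\mathsf T}).$$
Taylor expansion at $z$ gives
$$A_k=\sum_{J\subseteq[\nu]}\ \sum_{(i_t)_{t\in J}}\big(\partial_JP_k(z)\big)_{(i_t)}\prod_{t\in J}\big(X_{t,i_t}-z_{t,i_t}\,\mathrm{Id}\big).$$
Since $\rho_z$ is a product state, $\operatorname{tr}\rho_zH_k=P_k(z)$.

Now multiply two such expansions. A term with two different sets $J$ has expectation zero, because some centered factor appears alone. The remaining terms factor over $t$, and (9) gives
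$$\operatorname{tr}\rho_zA_k^2=\operatorname{tr}\rho_z(A_k^{\mathsf T})^2\to P_k(z)^2,$$
$$\operatorname{tr}\rho_zA_kA_k^{\mathsf T}\to\sum_J\theta^{|J\setminus S|}|\partial_JP_k(z)|^2,\qquad
\operatorname{tr}\rho_zA_k^{\mathsf T}A_k\to\sum_J\theta^{|J\cap S|}|\partial_JP_k(z)|^2 .$$
Hence $\sum_k\operatorname{tr}\rho_zH_k^2\to V(z)$. Also $\mathrm{KL}(\rho_z\|\pi)\to\kappa\,c(z)$ by (8).

Restrict the supremum in (7) to the states $\rho_z$ with $z$ in a fixed finite set. Let $M\to\infty$ and use Fatou's lemma. This proves (5) with the supremum over that finite set. Finally, increase the finite set to a countable dense set, and use monotone convergence and continuity in $z$. ∎

Call $J$, and the derivative $D_J$, *one-sided* if $J\subseteq S$ or $J\cap S=\emptyset$. This includes $J=\emptyset$. For any other $J$, both exponents of $\theta$ in $V$ are at least one. Thus
$$V(z)\le\sum_k\sum_{J\text{ one-sided}}|D_JP_k(z)|^2+\theta\sum_k\sum_J|D_JP_k(z)|^2.\tag{10}$$

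## 3. Proof of Theorem 1

Apply Proposition 4 with $P_k=T_k$, all precisions equal to $\beta$, and $S=[h]$. On $\mathcal X$ we have $c\le\beta R^2$.

Both $S$ and its complement have at most $h$ elements. So $|J|=\ell$ implies
$$\min(|J\cap S|,|J\setminus S|)\ge(\ell-h)_+ .$$
It follows that, on $\mathcal X$,
$$2V\le2\sigma_0^2+\sum_{\ell=1}^r\theta^{(\ell-h)_+}\beta^{-\ell}\sigma_\ell^2 .$$
Now (6) gives (3).

For (4), choose $\beta=L^2/\sigma_0^2$ and $\theta=\frac12(L/U)^{2r}$. For each $1\le\ell\le r$,
$$\theta^{(\ell-h)_+}\beta^{1-\ell}\sigma_\ell^2=\theta^{(\ell-h)_+}L^2(s_\ell/L)^{2\ell}\le L^2 .$$
Also $\kappa(\theta)\le2+4r\log(U/L)$. Hence
$$\mathbb E\|T\|_p\le RL\sqrt{(r+2)\big(2+4r\log(U/L)\big)}.$$

It remains to bound $U/L$. The coordinate vectors lie in the $\ell_p$ balls, so $\sigma_\ell^2\le\binom r\ell d^\ell\sigma_0^2$. This gives $U\le\sqrt{rd}\,\sigma_0$. On $\mathcal X$ we also have
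$$|T_k(x)|\le|x_1|\,|\partial_{\{1\}}T_k(x)|\le\sqrt d\,|\partial_{\{1\}}T_k(x)|,$$
so $\sigma_0\le\sqrt d\,\sigma_1\le\sqrt d\,L$. Therefore $U/L\le\sqrt r\,d$. ∎

## 4. Proof of Theorem 2

We need a known inequality of Hardy–Littlewood type, which is used for the same purpose in [3]. We include a short proof.

**Lemma 5.** *If $A\in(\mathbb R^d)^{\otimes\ell}$ and $1\le\ell\le r$, then $|A|\lesssim d^{(\ell/p-1/2)_+}\|A\|_p$.*

*Proof.* Assume $|A|=1$. Let $(I_1,\dots,I_\ell)$ be a random multi-index with probabilities $A_{i_1\dots i_\ell}^2$. Let $\mu_t$ be the law of $I_t$, and let $\mathsf H_t\in[0,\log d]$ be its entropy. Permute the slots so that $\mathsf H_1$ is the largest.

For $t\ge2$ put $x_t(i)=\varepsilon_{t,i}\,\mu_t(i)^{1/p}$, with independent uniform signs $\varepsilon_{t,i}$. Put
$$Y_i=A(e_i,x_2,\dots,x_\ell),\qquad x_1(i)=\operatorname{sign}(Y_i)\,\mu_1(i)^{1/p}.$$
Coordinates outside the support of $\mu_t$ are set to zero. All the $x_t$ lie in $B_p^d$.

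The multilinear Khintchine inequality gives $\mathbb E|Y_i|\gtrsim(\mathbb EY_i^2)^{1/2}$. For $\mu_1(i)>0$,
$$\mathbb EY_i^2=\mu_1(i)\,\mathbb E\Big[\prod_{t\ge2}\mu_t(I_t)^{2/p}\,\Big|\,I_1=i\Big].$$
Applying Jensen's inequality twice,
$$\|A\|_p\ge\sum_i\mu_1(i)^{1/p}\,\mathbb E|Y_i|
\gtrsim\mathbb E\Big[\mu_1(I_1)^{-1/2}\prod_{t=1}^\ell\mu_t(I_t)^{1/p}\Big]
\ge\exp\Big(\frac{\mathsf H_1}2-\frac1p\sum_t\mathsf H_t\Big).$$
The last expression is at least $e^{-(\ell/p-1/2)\mathsf H_1}\ge d^{-(\ell/p-1/2)_+}$. ∎

Now let $T=\sum_kg_kT_k$ with $\sum_k\|T_k\|_p^2=1$. Then $\sigma_0\le1$. For $x\in\mathcal X$ we have $\|\partial_JT_k(x)\|_p\le\|T_k\|_p$. Lemma 5 therefore gives $\sigma_\ell\lesssim d^{(\ell/p-1/2)_+}$, and hence
$$L\lesssim d^{(1/p-1/(2h))_+}.$$
Since $R=\sqrt r\,d^{1/2-1/p}$, inequality (4) gives
$$\mathbb E\|T\|_p\lesssim d^{\frac12-\frac1{\max(p,2h)}}\sqrt{\log d}.$$
Finally, $\|T\|_p$ is a $\sigma_0$-Lipschitz function of $(g_k)$. By the Gaussian Poincaré inequality, its variance is at most $1$. This proves Theorem 2. ∎

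## 5. Proof of Theorem 3

Even $r$ is covered by Theorem 2, so let $r=2q+1$ with $q\ge1$. Normalize so that $\sum_ka_k^2=1$, where $a_k=\|T_k\|_2$.

Let $T=\sum_kg_kT_k$, and let $T'=\sum_kg_k'T_k$ be an independent copy. For $\omega\in(\mathbb R^d)^{2q}$ define the vectors
$$F_k(\omega)=T_k(\omega,\cdot),\qquad F(\omega)=T(\omega,\cdot),\qquad F'(\omega)=T'(\omega,\cdot)$$
in $\mathbb R^d$. Put $\Omega=(B_2^d)^{2q}$. We must bound
$$\tau^2=\mathbb E\|T\|_2^2=\mathbb E\max_\Omega|F|^2 .$$

The maps $F_\pm=(F\pm F')/\sqrt2$ are independent copies of $F$, and $2\langle F,F'\rangle=|F_+|^2-|F_-|^2$. Condition on $F_+$ and evaluate at a maximizer of $|F_+|$. Since $\mathbb E|F_-(\omega)|^2\le1$ for each fixed $\omega\in\Omega$, we get
$$\tau^2\le1+2\,\mathbb E\max_\Omega\langle F,F'\rangle.\tag{11}$$

The form $\langle F,F'\rangle$ has even order $4q$, so its variables split evenly between the two sides. Before applying Proposition 4 to it, we subtract a small correction from $F'$ to control its derivatives.

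### 5.1. Notation and elementary bounds

Set
$$m=d^{1-2/r},\qquad\Delta=(d/m)^q=d^{1-1/r},\qquad\theta=d^{-4q},\qquad\kappa=\kappa(\theta).$$
Then
$$1\le m\le\Delta\le d,\qquad\Delta^2/d=m,\qquad1\le\kappa\lesssim\log d .$$

Give each $\omega_t$ precision $m$, so that $D_J=m^{-|J|/2}\partial_J$ for $J\subseteq[2q]$. The variables $\omega_1,\dots,\omega_q$ are on the left and the others are on the right. Let $\mathcal J$ be the family of one-sided subsets of $[2q]$.

We will introduce auxiliary vector variables indexed by $J\in\mathcal J$. Such a variable is placed on the side containing $J$, and on the left if $J=\emptyset$.

A tensor $A$ of order $j\ge1$ on $\mathbb R^d$ satisfies $|A|^2\le d^{j-1}\|A\|_2^2$, because each of its fibers has length at most $\|A\|_2$. Let $f$ be multilinear in some of the variables $\omega_t$, with $|f|\le a$ on $\Omega$. If $f$ is scalar-valued, then on $\Omega$
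$$|D_Jf|^2\le a^2\quad(J\in\mathcal J),\qquad|D_Jf|^2\le a^2\Delta/d\quad(\emptyset\ne J\in\mathcal J).\tag{12}$$
If $f$ is $\mathbb R^d$-valued, then on $\Omega$
$$|D_Jf|^2\le a^2\Delta\quad(J\in\mathcal J),\qquad|D_Jf|^2\le a^2d^{2q}\quad(J\subseteq[2q]).\tag{13}$$
Note also that $D_ID_Jf$ equals $D_{I\cup J}f$ when $I\cap J=\emptyset$, and vanishes otherwise.

The corrections are parametrized by $\zeta=(\zeta_J)_{J\in\mathcal J}$, where $\zeta_J=(\zeta_{J,k})_{k\le n}$ and $\zeta_{J,k}\in(\mathbb R^d)^{\otimes J}$. Define
$$\Phi_{\zeta,J}(\omega)=\sum_k\langle\zeta_{J,k},D_JF_k(\omega)\rangle\in\mathbb R^d,\qquad\Phi_\zeta=\sum_{J\in\mathcal J}\Phi_{\zeta,J}.$$
Here the pairing contracts the slots in $J$. The map $\Phi_{\zeta,J}$ is multilinear in $(\omega_t)_{t\notin J}$. Applying (12) to $\langle y,F_k\rangle$ for unit vectors $y$ gives
$$|\Phi_{\zeta,J}(\omega)|\le\sum_k|\zeta_{J,k}|\,a_k\le|\zeta|\qquad(\omega\in\Omega).\tag{14}$$

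### 5.2. Regularization

**Lemma 6.** *There is a random variable $K=K(g')\ge1$ with $\mathbb EK^2\lesssim1$ such that, almost surely, for every $\omega\in\Omega$ there is a $\zeta$ satisfying*
$$|\zeta|^2\le2K\kappa m,\qquad\sum_{I\in\mathcal J}|D_I(F'-\Phi_\zeta)(\omega)|^2\le K^2\kappa\Delta.\tag{15}$$
*The derivatives are taken with $\zeta$ held fixed.*

*Proof.* Introduce vector variables $w_I\in(\mathbb R^d)^{\otimes I}\otimes\mathbb R^d$ for $I\in\mathcal J$, each of precision $m$. Consider the multi-affine functions
$$P_k(\omega,w)=\sum_{I\in\mathcal J}\langle w_I,D_IF_k(\omega)\rangle .$$
Define a vector $v_\omega$ and a linear map $\mathcal A_\omega$ by
$$v_\omega=(D_IF'(\omega))_{I\in\mathcal J},\qquad\mathcal A_\omega\zeta=(D_I\Phi_\zeta(\omega))_{I\in\mathcal J}.$$
Then $\sum_kg_k'P_k=\langle w,v_\omega\rangle$. Because derivatives commute,
$$\mathcal A_\omega^{\mathsf T}w=\big(D_JP_k(\omega,w)\big)_{J\in\mathcal J,\,k\le n}.$$

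We bound $V$ using (10), for $\omega\in\Omega$ and $|w|\le1$.

- The one-sided derivatives involving no $w$-variable contribute exactly $|\mathcal A_\omega^{\mathsf T}w|^2$.
- A nonzero one-sided derivative involving $w_I$ has the form $m^{-1/2}D_{I\cup J}F_k$ with $I\cup J\in\mathcal J$. By (13), these contribute $\lesssim\Delta/m$. Derivatives involving two $w$-variables vanish.
- By (13), the last term of (10) is $\lesssim\theta d^{2q}\le1\le\Delta/m$.

Thus $V\le|\mathcal A_\omega^{\mathsf T}w|^2+C\Delta/m$, with $C$ depending only on $r$. Also $c\le rm$ on this set.

Take $\lambda=m\sqrt{\kappa/\Delta}$, so that $\lambda^2\Delta/m=\kappa m$. Let $Z$ be the supremum in (5) with $\xi=g'$, and put $K=C/2+r+Z_+$. Since $\mathbb Ee^Z\le1$, we have $\mathbb EK^2\lesssim1$. Since $\kappa m\ge1$, every $\omega\in\Omega$ satisfies
$$\max_{|w|\le1}\Big\{\lambda\langle w,v_\omega\rangle-\frac{\lambda^2}2|\mathcal A_\omega^{\mathsf T}w|^2\Big\}\le K\kappa m .$$
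By the minimax theorem, the left side equals
$$\max_{|w|\le1}\min_\zeta\Big\{\lambda\langle w,v_\omega-\mathcal A_\omega\zeta\rangle+\frac{|\zeta|^2}2\Big\}
=\min_\zeta\Big\{\lambda|v_\omega-\mathcal A_\omega\zeta|+\frac{|\zeta|^2}2\Big\}.$$
A minimizer satisfies $|\zeta|^2\le2K\kappa m$ and
$$|v_\omega-\mathcal A_\omega\zeta|^2\le(K\kappa m/\lambda)^2=K^2\kappa\Delta .$$
This is (15). ∎

### 5.3. The even-order process

Condition on $g'$, and put
$$\Lambda=\|T'\|_2+K\sqrt{\kappa m}.$$
Let $\eta$ be a second copy of the variables $\omega$, with the same sides and precisions. Treat each $\zeta_J$ as one vector variable of precision $1/\kappa$. Define
$$G(\eta,\zeta)=F'(\eta)-\Phi_\zeta(\eta),\qquad Q_k(\omega,\eta,\zeta)=\langle F_k(\omega),G(\eta,\zeta)\rangle .$$
The $Q_k$ are multi-affine. Let $\mathcal Z$ be the compact set of triples $(\omega,\omega,\zeta)$ with $\omega\in\Omega$ that satisfy (15). On $\mathcal Z$,
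$$c\le4qm+2Km\lesssim Km .$$

**Claim.** *The function $V$ associated with $(Q_k)$ satisfies $V\lesssim\Lambda^2$ on $\mathcal Z$.*

*Proof.* Let $\mathcal D$ denote a normalized derivative in the variables $(\eta,\zeta)$, possibly of order zero. Derivatives of $G$ in two $\zeta$-variables vanish. So a nonzero $\mathcal DG$ has one of the forms
$$\text{(i)}\ \ D_I(F'-\Phi_\zeta)(\eta),\qquad\qquad\text{(ii)}\ \ -\sqrt\kappa\,\big(D_{I\cup I'}F_l(\eta)\big)_{l\le n}.$$
Form (ii) arises by differentiating in $\zeta_{I'}$ and in $(\eta_t)_{t\in I}$. If $\mathcal D$ is one-sided, then $I\in\mathcal J$ in (i), and $I\cup I'\in\mathcal J$ in (ii).

On $\mathcal Z$, for every $y\in\mathbb R^d$, we have
$$|\mathcal DG|^2\le K^2\kappa\Delta\qquad\text{for one-sided }\mathcal D,\tag{16}$$
$$|\mathcal D\langle y,G\rangle|^2\lesssim\Lambda^2|y|^2\qquad\text{for one-sided }\mathcal D,\tag{17}$$
$$|\mathcal DG|^2\lesssim\Lambda^2d^{2q}\qquad\text{for every }\mathcal D.\tag{18}$$

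For form (i), (16) follows from (15). By (14) and (15), $F'-\Phi_\zeta$ is a sum of $|\mathcal J|+1$ multilinear maps, each bounded on $\Omega$ by $\sqrt2\,\Lambda$. So (12) and (13) give (17) and (18).

For form (ii), (12) and (13) bound the three left sides by $\kappa\Delta$, $\kappa|y|^2$ and $\kappa d^{2q}$ respectively. These bounds suffice because $K\ge1$ and $\kappa\le\Lambda^2$.

Every derivative of $Q_k$ is the contraction of some $D_JF_k(\omega)$ with some $\mathcal DG$ along their common output slot. If the derivative is one-sided, then $J\in\mathcal J$ and $\mathcal D$ is one-sided. There are two cases.

If $J=\emptyset$, apply (17) with $y=F_k(\omega)$. The sum over $k$ of the squared norms is $\lesssim\Lambda^2\sum_ka_k^2=\Lambda^2$.

If $J\ne\emptyset$, regard $\mathcal DG$ as a family of vectors $y_\alpha\in\mathbb R^d$, where $\alpha$ ranges over its derivative indices. By (12) and (16), the sum over $k$ of the squared norms is
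$$\sum_\alpha\sum_k|D_J\langle y_\alpha,F_k\rangle(\omega)|^2\le\frac\Delta d\,|\mathcal DG|^2\le K^2\kappa\frac{\Delta^2}d=K^2\kappa m\le\Lambda^2 .$$

Finally, by (13) and (18), the last term of (10) is $\lesssim\theta d^{4q}\Lambda^2=\Lambda^2$. The number of derivatives depends only on $r$, so the claim follows. ∎

By (6), conditionally on $g'$,
$$\mathbb E_g\max_{\mathcal Z}\sum_kg_kQ_k\lesssim\sqrt{K\kappa m}\,\Lambda .$$
For every $\omega\in\Omega$, Lemma 6 supplies a $\zeta$ with $(\omega,\omega,\zeta)\in\mathcal Z$, and
$$\langle F(\omega),F'(\omega)\rangle=\sum_kg_kQ_k(\omega,\omega,\zeta)+\langle F(\omega),\Phi_\zeta(\omega)\rangle .$$
By (14) and (15), the last term is $\lesssim\|T\|_2\sqrt{K\kappa m}$. Therefore
$$\mathbb E_g\max_\Omega\langle F,F'\rangle\lesssim\sqrt{K\kappa m}\,\big(\|T'\|_2+K\sqrt{\kappa m}+\tau\big).$$
Average over $g'$, using Cauchy–Schwarz and $\mathbb EK^2\lesssim1$. Together with (11), this gives
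$$\tau^2\lesssim1+\tau\sqrt{\kappa m}+\kappa m .$$
Hence $\tau\lesssim\sqrt{\kappa m}\lesssim d^{1/2-1/r}\sqrt{\log d}$. This proves Theorem 3. ∎

## 6. Two examples

Both examples have $p=2$.

**The logarithm in (4) is sharp.** Let $T=\sum_{i=1}^dg_ie_i^{\otimes r}$ with $d\ge2$. Then $\sigma_\ell^2=\binom r\ell$ for $\ell<r$, and $\sigma_r^2=d$. So $L\asymp1$ and $U\asymp d^{1/(2r)}$. The bound (1) has order $d^{1/(2r)}$, whereas (4) gives the correct order
$$\mathbb E\|T\|_2=\mathbb E\max_i|g_i|\asymp\sqrt{\log d}.$$

**One cannot replace $L$ by $\sigma_1$ in (4).** Let $r=4$ and $d=2^j$ with $j\ge2$, and index coordinates by $\mathbb F_2^j$. For $a,b\in\mathbb F_2^j$, define the real Pauli matrix $W_{a,b}$ by $W_{a,b}e_u=(-1)^{b\cdot u}e_{u+a}$. Each $W_{a,b}$ is an orthogonal matrix, and the $d^{-1/2}W_{a,b}$ form an orthonormal basis of $\mathbb R^{d\times d}$. Put
$$T(x_1,x_2,x_3,x_4)=d^{-1/2}\sum_{a,b}g_{a,b}\,\langle x_1,W_{a,b}x_2\rangle\langle x_3,W_{a,b}x_4\rangle .$$
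Parseval's identity gives $\sigma_1^2=4$.

For a subspace $E\subseteq\mathbb F_2^j$, let $x_E=|E|^{-1/2}\mathbf 1_E$. Then $\langle x_E,W_{a,b}x_E\rangle$ is the indicator that $(a,b)\in E\times E^\perp$. The spaces $E\times E^\perp$ have $d$ elements, and two distinct ones share at most $d/2$ elements. So the Gaussians $T(x_E,x_E,x_E,x_E)$ have variance $1$ and pairwise covariances at most $1/2$.

There are at least $2^{\lfloor j^2/4\rfloor}$ subspaces $E$. Sudakov's minoration gives $\mathbb E\|T\|_2\gtrsim\log d$. Thus the literal analogue of the matrix Khintchine inequality, $\mathbb E\|T\|_2\lesssim\sigma_1\sqrt{\log d}$, fails at order four.
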